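\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,tcolorbox}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ALG}{\mathrm{ALG}}
\newtcolorbox{resultbox}{colback=gray!6,colframe=gray!6}

\title{A Short Proof of the Optimal Prophet Inequality\\ with Cancellation Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the buyback version of the prophet inequality problem, an accepted value may later be
exchanged for a new one, at a fee of $f$ times the value given up. Ekbatani, Niazadeh, Nuti,
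and Vondr\'ak proved that the optimal competitive ratio is $1/(2-y_f(1))$, where $y_f$ solves
a certain differential equation. They also showed that a finite two-point instance is worst
possible and that a randomized order-agnostic policy attains the ratio. We give a short,
self-contained proof of these statements for every $f\ge0$, including the existence of $y_f$.
The proof analyzes a single threshold policy directly on the given instance, and it solves the
differential equation by integrating it once and taking a fixed point. It needs no reduction
to two-point instances, linear program, or point process. It also gives a stronger result:
our policy is deterministic and needs to know only the distribution of the maximum.
\end{abstract}

\section{Introduction}\label{sec:intro}

A seller with one item, who receives independent offers and must answer each irrevocably, can
earn half of the expected best offer \citep{KS78}. A fixed threshold computed from the
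distribution of the best offer is enough, and the proof takes a few lines \citep{SC84}.

Sellers of advertising slots or cloud capacity can often withdraw an acceptance if they
compensate the customer. \citet{ENNV}, henceforth ENNV, determined the exact prophet
inequality when the compensation is proportional to the canceled value. Their proof, which to
our knowledge is the only one covering all fees, is much longer than the classical one. It
reduces the problem to monotone two-point instances, dualizes a factor-revealing linear
program, and passes to a continuous flow problem. The flow is built from a differential
equation, which is solved by a shooting argument with separate convexity and stability
analyses. An embedding into a Poisson point process then yields an order-agnostic policy.

\medskip
\noindent\textbf{Problem statement \& model:}
Independent nonnegative random variables $X_1,\dots,X_n$, with known distributions and finite
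means, are revealed in order. Write $M=\max_iX_i$, and let $F$ be its distribution function.
Let $H_i$ be the value that an online policy holds after round $i$, with $H_0=0$. In round $i$
the policy either rejects, so that $H_i=H_{i-1}$, or accepts, so that $H_i=X_i$ and it pays
$fH_{i-1}$. Its net reward $\ALG$ is $H_n$ minus all payments. Every accepted value but the
last is canceled, so
\begin{equation}\label{eq:reward}
\frac{\ALG}{1+f}=H_n-c\sum_{i\text{ accepted}}X_i,
\qquad\text{where } c=\frac{f}{1+f}.
\end{equation}
The optimal competitive ratio $\alpha(f)$ is the largest number such that every instance has a
policy with $\E[\ALG]\ge\alpha(f)\,\E[M]$. We address two questions:
\begin{enumerate}[label=(\emph{\roman*})]
\item \emph{Does the formula for $\alpha(f)$ have a direct proof, in the style of the
classical threshold argument?}
\item \emph{Do deterministic thresholds computed from $F$ still suffice when cancellations
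are allowed?}
\end{enumerate}

\noindent\textbf{Our main contributions:}
One argument answers both. First, we reprove the main theorem of ENNV in full. The
differential equation appears in Definition~\ref{def:proper}.

\begin{resultbox}
\textbf{[Main Result I]} (ENNV; new proof.)
For every $f\ge0$ the differential equation has a solution $y_f$ such that
$\alpha(f)=\frac1{2-y_f(1)}$. On some instance with finitely many two-point random variables,
no online policy exceeds this ratio.
\end{resultbox}

Second, the policy in our proof strengthens their algorithmic result. The policy of ENNV is
randomized, evaluates $y_f$, and must know which distributions have yet to arrive. Ours does
none of these things.

\begin{resultbox}
\textbf{[Main Result II]}
There is a function $T$, depending only on $f$ and $F$, such that the rule ``when holding $h$,
accept the next value that is at least $T(h)$'' attains the ratio $\alpha(f)$ in every arrival
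order. For finitely supported distributions, $T$ can be computed exactly in polynomial time.
\end{resultbox}

\noindent\textbf{Overview of our techniques:}
We compare the policy and the prophet with one number $V$, and show
\[
\E[\ALG]\ge(1+f)\,V
\qquad\text{and}\qquad
\E[M]\le(1+f)\bigl(2-y_f(1)\bigr)\,V .
\]

\emph{Calibrated thresholds.}
We assign a worth $P(h)$ to holding $h$, and we swap when the gain in worth covers the charge
$cX_i$ in \eqref{eq:reward}. This defines $T$. We choose $P$ so that its slope $p(x)$ is the
probability that no value reaches $T(x)$. A telescoping sum then proves the first inequality
with $V=\int_0^\infty(1-p)$.

\emph{One inequality for both bounds.}
The differential equation supplies an inequality in two variables $s,t\in[0,1]$. Integrating
it along $(s,t)=(F(z),p(z))$ bounds the prophet. Summing its equality cases evaluates the
worst-case instance.

\emph{An integrated differential equation.}
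After one integration, the equation expresses $y(t)/(t-c)$ as a nondecreasing function minus
the running average of a nonincreasing function. The monotonicity of this quotient, which is
the delicate point in the original existence proof, is then immediate. The solution is a fixed
point of a map on a compact convex set of monotone functions.

Beyond elementary analysis and probability, we use only Schauder's fixed-point theorem and
Helly's selection theorem. Both are stated where they are applied.

\subsection{Further Related Work}

\paragraph{Prophet inequalities with buyback.}
The conference version of ENNV gave the optimal ratio for $f\ge1$; we refer throughout to the
full version. We assume none of its results, but we owe it several ingredients. These are the
differential equation, the functions $\tau$ and $\varphi$ (the latter up to scaling), the
relations in \eqref{eq:G} (its Properties III and IV), and the instance in
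Section~\ref{sec:hard}. Our use of $\varphi$ as a multiplier in Lemma~\ref{lem:prophet} is a
form of weak duality suggested by its linear program. The calibrated policy and its analysis,
the two-variable inequality, and the existence proof are new here.

\paragraph{Threshold rules without cancellation.}
Splitting a reward into a threshold and a surplus goes back to \citet{SC84}; see also
\citet{KW12}. For the classical problem, \citet{CFJ26} find the worst-case value of each
threshold given $F$, and show that the best one solves $t=\int_t^\infty(1/F-1)$. Our
calibration condition is a counterpart of this equation with one threshold for each held
value. The product estimate that ends the proof of Lemma~\ref{lem:policy} parallels their
Claim~2.

\paragraph{Adversarial buyback.}
Proportional cancellation fees were introduced, without distributional information, by
\citet{BHK09} and \citet{CFMP09}. \citet{AK09} found the optimal randomized ratio in that
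setting.

\section{Deriving the Optimal Competitive Ratio}\label{sec:ratio}

If $f=0$, the rule $T(h)=h$ collects $M$, and $y_0(t)=t$ solves the differential equation, so
both main results hold. From now on $f>0$, so $0<c<1$ and $1+f=1/(1-c)$. We analyze the policy
in Section~\ref{sec:policy}, derive the two-variable inequality in Section~\ref{sec:ode}, and
bound the prophet in Section~\ref{sec:prophet}. Section~\ref{sec:exist} solves the
differential equation.

\subsection{Calibrated threshold policies}\label{sec:policy}

A \emph{profile} is a nondecreasing function $p:(0,\infty)\to[0,1]$ for which
$V=\int_0^\infty(1-p)$ is finite. Given a profile, define for $x,z\ge0$
\[
P(x)=\int_0^xp,\qquad g(z)=P(z)-cz,\qquad T(x)=\max\{z\ge0:\ g(z)\le P(x)\}.
\]
The function $g$ is convex, vanishes at $0$, and tends to infinity. Also $g(x)<P(x)$ for
$x>0$. Hence:
\begin{enumerate}[label=(T\arabic*),itemsep=0pt]
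\item $T$ is nondecreasing, $g(T(x))=P(x)$, and $g(z)\le P(x)$ if and only if $z\le T(x)$.
\item If $x>0$, then $T(x)>x$, and $g(z)<P(x)$ for $x\le z<T(x)$.
\item $T(x)$ is the largest $z\ge x$ with $\int_x^zp\le cz$, so it depends only on the
restriction of $p$ to $(x,\infty)$.
\end{enumerate}
The \emph{threshold policy} of $p$ accepts $X_i$ if and only if $X_i\ge T(H_{i-1})$.

\begin{definition}[Calibration]
A profile is \emph{calibrated} to $F$ if
\begin{equation}\label{eq:cal}
\Pr[M<T(x)]\ \le\ p(x)\ \le\ \Pr[M\le T(x)]\qquad\text{for all }x>0 .
\end{equation}
\end{definition}

\begin{proposition}\label{prop:cal}
Every distribution $F$ on $[0,\infty)$ with finite mean has a calibrated profile.
\end{proposition}

By (T3), such a profile can be built from right to left. We do this in Section~\ref{sec:alg},
using only (T1)--(T3). The left inequality in \eqref{eq:cal} controls the policy, and the
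right one will control the prophet.

\begin{lemma}\label{lem:policy}
The threshold policy of a calibrated profile satisfies $\E[\ALG]\ge(1+f)V$.
\end{lemma}

\begin{proof}
Let $A_i(x)$ be the event that $H_{i-1}\le x$ and $X_i\ge T(x)$. In every round,
\[
P(H_i)-P(H_{i-1})-cX_i\,\ind[i\text{ accepted}]\ \ge\ \int_0^\infty p(x)\,\ind[A_i(x)]\,dx .
\]
Indeed, if $X_i$ is rejected, both sides vanish. If it is accepted, the left side is
$g(X_i)-P(H_{i-1})$. The $x$ for which $A_i(x)$ holds then form an interval starting at
$H_{i-1}$, on which $P(x)\le g(X_i)$ by (T1), and the inequality follows.

Sum over $i$, add $H_n-P(H_n)=\int_0^{H_n}(1-p)$, and take expectations. By \eqref{eq:reward},
\begin{equation}\label{eq:levels}
\frac{\E[\ALG]}{1+f}\ \ge\
\int_0^\infty\Bigl((1-p(x))\Pr[H_n>x]+p(x)\sum_{i=1}^n\Pr[A_i(x)]\Bigr)dx .
\end{equation}

Fix $x>0$, and put $a_i=\Pr[H_i\le x]$ and $q_i=\Pr[X_i<T(x)]$. By independence,
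$\Pr[A_i(x)]=a_{i-1}(1-q_i)$. The held value never decreases, and on $A_i(x)$ it becomes
$X_i\ge T(x)>x$. Thus $a_i\le a_{i-1}q_i$, and so $a_n\le a_{i-1}\prod_{j\ge i}q_j$.
Calibration gives $p(x)\ge\prod_jq_j$, whence $p(x)a_{i-1}\ge a_n\prod_{j<i}q_j$. Therefore
\[
p(x)\sum_i\Pr[A_i(x)]\ \ge\ a_n\sum_i(1-q_i)\prod_{j<i}q_j
\ =\ a_n\Bigl(1-\prod_jq_j\Bigr)\ \ge\ a_n\,(1-p(x)).
\]
Since $\Pr[H_n>x]=1-a_n$, the integrand in \eqref{eq:levels} is at least $1-p(x)$.
\end{proof}

\subsection{From the differential equation to a two-variable inequality}\label{sec:ode}

We now state the equation of ENNV, together with the regularity that they establish for its
solution.

\begin{definition}[Proper Solution]\label{def:proper}
Let $y:[c,1]\to[0,1]$ be continuous and strictly increasing, with $y(c)=0$ and $y(t)<t$, and
let $y(t)/(t-c)$ be nondecreasing on $(c,1]$. We call $y$ a \emph{proper solution} if, for all
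but finitely many $t$, it is differentiable at $t$ and
\begin{equation}\label{eq:ode}
\begin{aligned}
y'(y(t))&=\frac{y(t)-c}{t-c}\left(2-\frac{y(t)}{y'(t)\,(t-c)}\right)
 &&\text{if }y(t)\ge c,\\
y(t)&=\frac{(t-c)^2}{1-c}-1+c+y(1) &&\text{if }t\ge y(1).
\end{aligned}
\end{equation}
\end{definition}

As in ENNV, the exceptional points allow for corners at $y(1),y(y(1)),\dots$

\begin{theorem}[Existence]\label{thm:exist}
For every $f>0$ there is a proper solution $y_f$ for which $y_f(t)/(t-c)$ is strictly
increasing and at most $1$. In particular, starting from $1$, at most $1/c=1+1/f$ applications
of $y_f$ lead to a point of $[0,c]$.
\end{theorem}

\begin{theorem}[Lower Bound]\label{thm:lower}
Let $y$ be any proper solution. On every instance, the threshold policy of a calibrated
profile satisfies $\E[\ALG]\ge\E[M]/(2-y(1))$.
\end{theorem}

Both proofs use a more convenient form of \eqref{eq:ode}. For any $y$ as in the first sentence
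of Definition~\ref{def:proper}, let
\begin{equation}\label{eq:phi}
\tau(s)=\max\{t\in[c,1]:y(t)\le s\}\quad(0\le s\le1),
\qquad
\varphi(s)=\frac1{\tau(s)-c}\quad(0<s\le1).
\end{equation}
Thus $\varphi(y(t))=1/(t-c)$, and $\varphi=1+f$ on $[y(1),1]$. It follows that
\begin{equation}\label{eq:mono}
\varphi\text{ is continuous and nonincreasing, and }s\varphi(s)\text{ is nondecreasing.}
\end{equation}
Wherever $y'(t)$ exists in $(c,1)$, it is at least $y(t)/(t-c)>0$. Then $\varphi$ is
differentiable at $y(t)$, with $\varphi'(y(t))=-1/\bigl((t-c)^2y'(t)\bigr)$. Consequently, $y$
is a proper solution if and only if
\begin{equation}\label{eq:linear}
y'(s)=(s-c)\bigl(2\varphi(s)+s\varphi'(s)\bigr)
\qquad\text{for all but finitely many }s\in(c,1).
\end{equation}
Indeed, for $s=y(t)$ this is the first line of \eqref{eq:ode}, and for $s>y(1)$ it is the
derivative of the second.

\begin{lemma}[Two-Variable Inequality]\label{lem:key}
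Let $y$ be a proper solution, and put $\beta=(1+f)(2-y(1))$ and $\Lambda(s)=\int_s^1\varphi$.
Then $\Lambda(0)<\infty$, and
\begin{equation}\label{eq:key}
1-s+t\Lambda(t)-(t-c)\Lambda(s)\ \le\ \beta\,(1-t)\qquad\text{for all }s,t\in[0,1],
\end{equation}
with equality when $t=\tau(s)$.
\end{lemma}

\begin{proof}
Extend $y$ by $0$ on $[0,c]$, and let $G(t)=t\varphi(t)+\int_{y(t)}^t\varphi$. On $(c,1]$ this
function is continuous, and by \eqref{eq:linear} its derivative $2\varphi+t\varphi'-y'/(t-c)$
vanishes outside a finite set. So it equals $G(1)=\beta$ there. Letting $t\downarrow c$ gives
$\Lambda(0)<\infty$ and $G(c)=\beta$. On $(0,c]$, $G$ is nondecreasing by \eqref{eq:mono}. Thus
\begin{equation}\label{eq:G}
G\le\beta\ \text{ on }(0,c],\qquad G=\beta\ \text{ on }[c,1].
\end{equation}

Let $J(s,t)$ be the left side of \eqref{eq:key}. Its derivative in $s$ is $(t-c)\varphi(s)-1$,
which is nonnegative for $s<y(t)$ and nonpositive for $s>y(t)$. Hence
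$J(s,t)\le D(t):=J(y(t),t)$. The function $D$ is continuous on $[0,1]$, and $D(1)=0$. When we
differentiate it, the terms containing $y'$ cancel, so outside a finite set
\[
D'(t)=\Lambda(t)-t\varphi(t)-\Lambda(y(t))=-G(t).
\]
By \eqref{eq:G}, $D(t)=\int_t^1G\le\beta(1-t)$, with equality for $t\ge c$. Finally, let
$t=\tau(s)$. Either $s=y(t)$ and $t\ge c$, which gives equality, or $s>y(1)$ and $t=1$, in
which case both sides of \eqref{eq:key} vanish.
\end{proof}

\subsection{Bounding the prophet: Proof of Theorem~\ref{thm:lower}}\label{sec:prophet}

\begin{lemma}\label{lem:prophet}
With $\beta$ as in Lemma~\ref{lem:key}, every calibrated profile satisfies $\E[M]\le\beta V$.
\end{lemma}

\begin{proof}
For $u\in(0,1)$, let $x_u=\inf\{x>0:p(x)\ge u\}$ and $z_u=\inf\{z\ge0:F(z)\ge u\}$. If
$x>x_u$, then $F(T(x))\ge p(x)\ge u$ by \eqref{eq:cal}. Hence $z_u\le T(x)$, and
$g(z_u)\le P(x)$ by (T1). Letting $x\downarrow x_u$ gives $g(z_u)\le P(x_u)$, that is,
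\[
\int_0^\infty(p(z)-c)\,\ind[F(z)<u]\,dz\ \le\ \int_0^\infty p(z)\,\ind[p(z)<u]\,dz .
\]
Multiply by $\varphi(u)$ and integrate over $u\in(0,1)$ to obtain
\begin{equation}\label{eq:weighted}
\int_0^\infty(p(z)-c)\,\Lambda(F(z))\,dz\ \le\ \int_0^\infty p(z)\,\Lambda(p(z))\,dz .
\end{equation}
Fubini's theorem applies because $0\le\Lambda(s)\le(1-s)\Lambda(0)$ and both $1-F$ and $1-p$
are integrable. Now integrate \eqref{eq:key} over $z$, with $s=F(z)$ and $t=p(z)$. By
\eqref{eq:weighted}, the terms containing $\Lambda$ have a nonnegative total. Therefore
$\E[M]=\int_0^\infty(1-F)\le\beta\int_0^\infty(1-p)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By Lemmas~\ref{lem:policy} and~\ref{lem:prophet},
$\E[\ALG]\ge(1+f)\E[M]/\beta=\E[M]/(2-y(1))$.
\end{proof}

\subsection{Solving the differential equation: Proof of Theorem~\ref{thm:exist}}
\label{sec:exist}

The right side of \eqref{eq:linear} is the derivative of
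$s(s-c)\varphi(s)-c\int_c^s\varphi$. So $\varphi$ determines $y$, while $y$ determines
$\varphi$ through \eqref{eq:phi}. We show that the composition of these two maps has a fixed
point. We use the theorem of \citet{Sch30}: \emph{a continuous map from a nonempty compact
convex subset of a Banach space to itself has a fixed point.}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Let $K$ be the set of functions $w:[c,1]\to\mathbb{R}$ such that $w$ is nonincreasing, $tw(t)$
is nondecreasing, and $w(1)=1+f$. For $w\in K$ and $s<t$,
\[
0\le w(s)-w(t)\le(t-s)\,w(t)/s\le(t-s)(1+f)/c^2 .
\]
The set $K$ is nonempty, convex, and closed in $C[c,1]$, and by this bound and the
Arzel\`a--Ascoli theorem it is compact.

\emph{The map.}
For $w\in K$, define
\begin{equation}\label{eq:integrated}
y_w(t)=t(t-c)\,w(t)-c\int_c^tw,
\qquad\text{so that}\qquad
\frac{y_w(t)}{t-c}=t\,w(t)-c\,\bar w(t),
\end{equation}
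where $\bar w(t)$ is the average of $w$ over $[c,t]$. Since $tw(t)$ is nondecreasing and
$\bar w$ is nonincreasing, the quotient is nondecreasing. It is in fact strictly increasing.
Otherwise $tw(t)$ and $\bar w(t)$ would both be constant on an interval, and then so would
$w=((t-c)\bar w)'$, which is impossible as $w>0$. The quotient tends to $0$ as $t\downarrow c$,
and at $t=1$ it is at most $(1-c)w(1)=1$.

Hence $y_w(t)\le t-c$, and $y_w$ has all the properties in the first sentence of
Definition~\ref{def:proper}. Let $Sw$ be the restriction to $[c,1]$ of the function $\varphi$
that \eqref{eq:phi} assigns to $y_w$. By \eqref{eq:mono}, $Sw\in K$.

\emph{Continuity.}
If $w_r\to w$ in $K$, then $y_{w_r}\to y_w$ uniformly. As $y_w$ is strictly increasing, the
corresponding functions $\tau$ converge pointwise. So $Sw_r\to Sw$ pointwise, and the common
Lipschitz bound makes the convergence uniform.

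\emph{The fixed point.}
Take $w=Sw$ and $y=y_w$, so that $w=\varphi$ on $[c,1]$. At any $t\in(c,1)$ where $\varphi$ is
differentiable, \eqref{eq:integrated} shows that $y$ is differentiable and satisfies the
equation in \eqref{eq:linear}. As noted after \eqref{eq:mono}, $\varphi$ is then also
differentiable at $y(t)$. Now $\varphi$ is constant on $(y(1),1)$. Since $y(t)\le t-c$, every
point of $(c,1)$ is reached from this interval by iterating $y$, except for the finitely many
points $y(1),y(y(1)),\dots$ So \eqref{eq:linear} holds, and $y_f=y$ is a proper solution.
\end{proof}

For example, if $f\ge1$, the constant $w=1+f$ is a fixed point. It gives
$y_f(t)=(1+f)(t-c)^2$ and the ratio $(1+f)/(1+2f)$.

\section{A Matching Worst-Case Instance}\label{sec:hard}

We use the instance of ENNV, and evaluate it through the equality case of
Lemma~\ref{lem:key}.

\begin{theorem}[Upper Bound]\label{thm:upper}
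Let $y$ be any proper solution. There is an instance with finitely many two-point random
variables and $\E[M]>0$ on which every online policy, randomized or not, has
$\E[\ALG]\le\E[M]/(2-y(1))$.
\end{theorem}

\begin{proof}
Let $k_0=0$ and $k_i=\tau(k_{i-1})$, stopping at the first $n$ with $k_n=1$. Then $k_1=c$. The
sequence does stop, because every step that ends below $1$ has length at least
$\min_t(t-y(t))>0$. Let $x_0=0$, $x_1=1$, and $x_i=k_ix_{i-1}/(k_i-c)$ for $2\le i\le n$. The
gaps $\ell_i=x_i-x_{i-1}$ are positive and satisfy
\begin{equation}\label{eq:gaps}
k_i\ell_i=cx_i,\qquad (k_i-c)\,\ell_i=cx_{i-1}\qquad(1\le i\le n).
\end{equation}
Let $X_i$ equal $0$ with probability $k_{i-1}/k_i$ and $x_i$ otherwise. Put
$W=\sum_{i=1}^n(1-k_i)\ell_i$.

\emph{The prophet.}
On $[x_{i-1},x_i)$ we have $F=\prod_{j\ge i}k_{j-1}/k_j=k_{i-1}$, so
$\E[M]=\sum_i(1-k_{i-1})\ell_i$. Equality holds in \eqref{eq:key} at $(s,t)=(k_{i-1},k_i)$.
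Multiplying by $\ell_i$ and using \eqref{eq:gaps}, we get
\[
(1-k_{i-1})\ell_i+cx_i\Lambda(k_i)-cx_{i-1}\Lambda(k_{i-1})=\beta(1-k_i)\ell_i .
\]
Since $x_0=0$ and $\Lambda(1)=0$, summing over $i$ gives $\E[M]=\beta W$.

\emph{Online policies.}
Define $L_i(h)=x_n-\sum_{j>i}k_j\ell_j-k_i(x_i-h)$, which is nondecreasing in $h$. We claim
that, given any history up to round $i$ with $H_i=h$, the expectation of
$H_n-c\sum_{j>i\text{ accepted}}X_j$ is at most $L_i(h)$. This holds for $i=n$, as $L_n(h)=h$.
Assume it for $i$, and let $H_{i-1}=h$, so that $h\le x_{i-1}$. If $X_i=0$, either decision
yields at most $L_i(h)$. If $X_i=x_i$, either decision yields at most
$\max\{L_i(h),\,L_i(x_i)-cx_i\}$, which equals $L_i(x_{i-1})$ by \eqref{eq:gaps}. The average
of these two bounds is
\[
L_i(x_{i-1})-\frac{k_{i-1}}{k_i}\,k_i\,(x_{i-1}-h)=L_{i-1}(h),
\]
which proves the claim. Since $L_0(0)=W$, \eqref{eq:reward} gives
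$\E[\ALG]\le(1+f)W=\E[M]/(2-y(1))$.
\end{proof}

Theorems~\ref{thm:exist}--\ref{thm:upper} and Proposition~\ref{prop:cal} give Main Result~I.
They show that $\alpha(f)=1/(2-y(1))$ for \emph{every} proper solution $y$. In particular, the
formula holds for the solution constructed by ENNV, and it does not depend on which fixed
point is taken in Section~\ref{sec:exist}.

\section{A Deterministic Order-Agnostic Algorithm}\label{sec:alg}

It remains to construct a calibrated profile. When $M$ has finite support, one backward pass
does this. Algorithm~\ref{alg:main} lists that pass, followed by the policy.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{Calibrated threshold policy}\label{alg:main}
\KwIn{$f$ and a finitely supported $F$, with positive atoms $v_1<\dots<v_m$; let $v_0=0$}
Initialize $p\equiv1$\;
\For{$j=m,m-1,\dots,1$}{
  $b_j\leftarrow\min\bigl\{x\in[0,v_j]:\ \int_x^{v_j}p\le cv_j\bigr\}$\;
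  Reset $p$ to the constant $F(v_{j-1})$ on $(0,b_j)$\;
}
Initialize $h\leftarrow0$\;
\For{each arriving value $X$}{
  \lIf{$X\ge T(h)$}{accept $X$ and set $h\leftarrow X$}
}
\end{algorithm}

\subsection{Constructing the profile: Proof of Proposition~\ref{prop:cal}}

\begin{proof}
\emph{Finite support.}
Throughout the backward pass, $p$ is a profile. By (T1), $b_j$ is the least $x$ with
$T(x)\ge v_j$ for the current $p$. If $b_j>0$, then $\int_{b_j}^{v_j}p=cv_j$, so $T(b_j)=v_j$
by (T2). By (T3), the reset leaves $T$ unchanged on $[b_j,\infty)$. Hence $b_{j-1}\le b_j$,
and the later resets also leave $T$ unchanged there.

Put $b_0=0$ and $b_{m+1}=v_{m+1}=\infty$. Each $x>0$ lies in some $[b_j,b_{j+1})$, where the
final profile has $p(x)=F(v_j)$ and $v_j\le T(x)\le v_{j+1}$. As $M$ takes no value strictly
between $v_j$ and $v_{j+1}$, this gives \eqref{eq:cal}.

\emph{General distributions.}
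Let $M_r=\min\{r,\lfloor rM\rfloor/r\}$ for $r=1,2,\dots$, so that $M_r\le M$ and $M_r\to M$.
Let $p_r$ be calibrated to the distribution of $M_r$, with threshold function $T_r$. By (T2),
\[
p_r(x)\ge\Pr[M_r<T_r(x)]\ge F(x)\qquad\text{for all }x>0 .
\]
Helly's selection theorem states that \emph{a uniformly bounded sequence of nondecreasing
functions on an interval has a pointwise convergent subsequence}. Pass to such a subsequence
of $(p_r)$. Its limit $p$ satisfies $p\ge F$, so it is a profile.

Fix $x>0$. For each $z\ge x$, the quantity $\int_x^zp_r-cz$ converges to $\int_x^zp-cz$. By
(T1) and (T2), this limit is negative for $z<T(x)$ and positive for $z>T(x)$. Thus
$T_r(x)\to T(x)$, and Fatou's lemma gives
\begin{align*}
\Pr[M<T(x)]&\le\liminf_r\Pr[M_r<T_r(x)]\le p(x),\\
\Pr[M\le T(x)]&\ge\limsup_r\Pr[M_r\le T_r(x)]\ge p(x).\qedhere
\end{align*}
\end{proof}

\subsection{Guarantee and running time}

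\begin{theorem}[Order-Agnostic Policy]\label{thm:alg}
For every instance, a deterministic threshold policy that depends only on $f$ and $F$ attains
the ratio $\alpha(f)$ in every arrival order. For finitely supported distributions,
Algorithm~\ref{alg:main} implements this policy in polynomial time.
\end{theorem}

\begin{proof}
The profile of Proposition~\ref{prop:cal} is built from $f$ and $F$ alone, and $F$ does not
depend on the order. So the first statement follows from Theorems~\ref{thm:exist},
\ref{thm:lower}, and~\ref{thm:upper}.

For the second, $F$ is the product of the given distribution functions, and $m$ is at most the
total size of their supports. The step function $p$ has at most $m+1$ pieces, so each $b_j$
and each value of $T$ takes $O(m)$ arithmetic operations. The positive $b_j$ satisfy
\[
F(v_j)(v_j-b_j)+\sum_{l>j:\ b_l<v_j}\Pr[M=v_l]\,(v_j-b_l)=cv_j .
\]
This is a nonsingular triangular linear system, so for rational input all numbers involved
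have polynomial bit length.
\end{proof}

This proves Main Result~II. For computation, other distributions can be discretized, as in
ENNV. Running Algorithm~\ref{alg:main} on rounded values $\tilde X_i$ weakens the guarantee by
at most $(2+f)\sum_i\E|X_i-\tilde X_i|$. This is because, for fixed decisions, rounding
changes the net reward by at most $(1+f)\sum_i|X_i-\tilde X_i|$ and the maximum by at most
$\sum_i|X_i-\tilde X_i|$.

\section{Conclusion}

The optimal prophet inequality with cancellation costs follows from a threshold argument, one
inequality in two variables, and a fixed point. As in the classical problem, the optimal ratio
is attained by a deterministic rule that knows only the distribution of the maximum. Unlike
the shooting argument of ENNV, our existence proof does not supply a numerical method for
finding $y_f$. The policy needs none, since $y_f$ appears only in its analysis.

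\paragraph{Future research:}
Since the thresholds depend only on $F$, it is natural to ask how many samples of $M$ are
needed to come within $\varepsilon$ of $\alpha(f)$. It would also be interesting to know
whether calibration extends to the multi-unit and matroid versions of the problem proposed by
ENNV.

\end{document}
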